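\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,enumitem}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\grid{\mathbb{G}}
\def\ring{\mathcal{O}}
\def\dist{\mathcal{D}}
\def\mon{\mathcal{M}}
\def\param{\mathcal{P}}
\def\cand{\mathcal{C}}
\newcommand{\cost}{\textnormal{\texttt{cost}}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Computational Foundations of Algorithm Configuration:\\ Tuning Efficient Algorithms from Polylogarithmically Many Smoothed Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clustering heuristics, local search and tree search make long sequences of adaptive decisions, and a single tunable parameter can steer them along exponentially many paths. General guarantees for tuning such algorithms therefore need polynomially many samples and exponential time. Better guarantees on smoothed inputs have been proved one family at a time. We show that on smoothed inputs, efficiency of the algorithm can replace the analysis of its structure. Take any polynomial-time algorithm that accesses a constant number of parameters through sign tests of constant-degree polynomials in the parameters and the numerical input, with polynomially bounded integer coefficients. Assuming subexponential hardness of Ring-LWE, a near-optimal configuration can be learned, for every bounded cost function, from polylogarithmically many samples and in quasi-polynomial time. The learner searches a list of candidates that depends on neither the data nor the code of the algorithm. If the known lattice attacks are optimal, the sample complexity is $O(\log^3 n/\log\log n)$, and we prove a matching unconditional lower bound. A computational assumption is unavoidable: if $\mathrm{P}=\mathrm{NP}$, polynomially many samples are needed. The main technical step shows that efficient algorithms cannot find low-degree polynomials with small coefficients that nearly vanish at a random real point.
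\end{abstract}

\section{Introduction}\label{sec:intro}

Heuristics for NP-hard problems usually come with parameters, and the best setting depends on the application. Gupta and Roughgarden~\cite{GR} modeled the choice of a setting as a learning problem. Balcan, Nagarajan, Vitercik and White~\cite{BNVW} carried out this program for clustering and integer quadratic programming, and their method has become standard. One fixes an instance and counts the pieces of the parameter space on which the algorithm's behavior is constant. The logarithm of this count bounds the sample complexity, and the count itself governs the running time of the learner.

The same paper found the limit of the method. One of its one-parameter linkage families has exponentially many pieces and pseudo-dimension $\Theta(n)$. The authors asked whether well-behaved distributions admit better bounds. We answer this question for smoothed distributions and for a whole model of computation.

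\medskip
\noindent\textbf{Problem description.} An instance is a pair $I=(z,x)$. The string $z$ holds the combinatorial data, any labels, and the algorithm's random bits. The vector $x\in[0,1)^m$ holds the numerical data, such as weights or distances. An algorithm has a parameter $\rho\in\param\subseteq\R^d$. Its cost $\cost(\rho,I)\in[0,1]$ is an arbitrary measurable function of the instance and of the algorithm's run. For example, it may measure the quality of the output or the number of steps. As in~\cite{GR}, a learner \emph{$(\epsilon,\delta)$-learns} the family if, from samples of an unknown distribution $\dist$, it finds with probability $1-\delta$ a parameter whose expected cost is within $\epsilon$ of the infimum over $\param$.

We study algorithms that may compute anything they like from the instance, but that learn about $\rho$ only by asking for the sign of an integer polynomial $f(\rho,x)$. These \emph{tests} may be chosen adaptively from an exponentially large supply. We take $\dist$ to be $\sigma$-smooth in the spirit of Spielman and Teng~\cite{ST}. For example, an adversary may draw any instance, after which each number is moved by independent uniform noise of width $\sigma$. Formal definitions are in Section~\ref{sec:prelim}.

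\medskip
\noindent\textbf{A guarantee for all efficient families.} Our main result assumes that Ring-LWE is subexponentially hard (Assumption~\ref{ass:rlwe}). The \emph{sharp form} of the assumption says that the known attacks are optimal up to a constant factor in the exponent.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{ass:rlwe} holds. Consider any family that runs in time $n^{O(1)}$, has $O(1)$ parameters, and makes tests of degree $O(1)$ with integer coefficients of size $n^{O(1)}$. Let $\sigma,\epsilon\ge n^{-O(1)}$. There is a number $b=\log^{O(1)}n$ such that the family can be $(\epsilon,\delta)$-learned, for every cost function and every $\sigma$-smooth distribution, from
\[
O\left(\frac{b+\log(1/\delta)}{\epsilon^2}\right)
\]
samples, by running $2^{O(b)}$ fixed configurations on each sample. Under the sharp form of the assumption, $b=O(\log^3n/\log\log n)$.
\end{theorem}

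The learner competes with the best of all real parameters, including isolated ones. Theorem~\ref{thm:general} gives the general statement, in which the sample complexity is polynomial in the degree, in the number of parameter monomials, and in the \emph{logarithm} of the running time. Smoothing is essential. On the unperturbed input $x_i=2^{-i}$, the tests $\rho-\sum_{i\in S}x_i$ read $m$ bits of $\rho$, and tuning can then require $\Omega(m)$ samples.

\medskip
\noindent\textbf{Matching lower bounds.} We construct a one-parameter family with linear tests that needs $\Omega(\epsilon^{-2}\log^3n/\log\log n)$ samples even when $x$ is uniformly random (Theorem~\ref{thm:lower}). This bound is unconditional. Under the randomized exponential time hypothesis, the same family needs learning time $2^{\Omega(\log^3n/\log\log n)}$. So the sharp form of Theorem~\ref{thm:main} is tight in both resources. If $\mathrm P=\mathrm{NP}$, the construction needs $n^{\Omega(1)}$ samples. Thus, although sample complexity is a statistical quantity, any unconditional proof of Theorem~\ref{thm:main} would separate $\mathrm P$ from $\mathrm{NP}$.

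\medskip
\noindent\textbf{Earlier work.} Our model is a version of the Goldberg--Jerrum model~\cite{GJ}, which Bartlett, Indyk and Wagner~\cite{BIW} applied to algorithm configuration. Their bounds, like the general bounds of~\cite{BDDKSV,BNS}, grow with the logarithm of the number of tests that \emph{could} be made. For adaptive algorithms this logarithm is typically polynomial in $n$. Dispersion~\cite{BDV,BDP} gives guarantees on smoothed inputs, but it must be verified for the family at hand. Most recently, Sharma~\cite{Sharma} proved that empirical tuning is NP-hard for several one-parameter families, including the power-mean linkage of~\cite{BNVW}. He also proved polynomial smoothed bounds for some of them, by arguments specific to each. Where such arguments exist they are stronger than ours, and they need no assumption. Erickson, van der Hoog and Miltzow~\cite{EHM} show that smoothed real-RAM algorithms avoid near-ties when there are few enough possible tests for a union bound. Voitovych et al.~\cite{VSGR} obtain learning guarantees from computational limits on the process that generates the data, whereas we use limits on the algorithm being tuned.

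The closest technical predecessor is the work of Vafa and Vaikuntanathan~\cite{VV}. Under worst-case lattice assumptions, they show that no efficient algorithm finds a signed sum of $m$ random numbers smaller than $2^{-\log^{3+\epsilon}m}$. Karmarkar and Karp's algorithm~\cite{KK} achieves $2^{-\Theta(\log^2m)}$. In our language, the result of~\cite{VV} concerns linear tests without parameters, and the exponent $3$ already appears there. Exact vanishing of small polynomials modulo an integer is studied in cryptography as the vanishing SIS problem~\cite{CLM,JL}. Our use of an indistinguishable but degenerate input distribution follows the lossy-mode technique of Peikert and Waters~\cite{PW}.

\medskip
\noindent\textbf{Key challenges.} A small change of $\rho$ alters a run only if some test on that run is nearly tied. Among exponentially many possible tests, some are nearly tied on every input, so a union bound fails. However, an algorithm that \emph{reaches} a near-tie has found a polynomial that nearly vanishes at a random point. We must show that this is hard for nonlinear polynomials, whose coefficients involve an arbitrary real $\rho$ with no Diophantine properties.

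We do this by counting orders of magnitude. Ring-LWE yields pseudorandom real numbers whose low-degree polynomials lie, up to tiny errors, in a space of small dimension $r$ over a number field. By a Liouville-type argument, such polynomials take at most $r$ widely separated magnitudes, whatever $\rho$ is. On truly random numbers, an algorithm that reaches near-ties can be made to produce $r+1$ such magnitudes. This distinguishes the two distributions.

\subsection{Preliminaries and definitions}\label{sec:prelim}

Logarithms are to base $2$. For a polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. If $P$ has degree at most $\Delta$, $x\in[0,1]^m$ and $\|x-x'\|_\infty\le\eta\le1/(2\Delta)$, then
\begin{equation}\label{eq:lip}
|P(x)-P(x')|\le2\Delta\eta\|P\|.
\end{equation}
Fix $\Delta\ge1$ and a set $\mon$ of $R$ monomials in $\rho$ of degree at most $\Delta$, including $1,\rho_1,\dots,\rho_d$. We can always take $R\le\binom{d+\Delta}{\Delta}$, and $R=d+1$ if the parameters enter linearly.

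\begin{definition}\label{def:family}
An \emph{$N$-bounded family} is a Turing machine program of length at most $N$ that halts within $N$ steps on every instance $(z,x)$, where $x\in[0,1)^m$ and $m\le N$. It may read $z$ and the binary expansions of the $x_i$ from left to right. Its only access to $\rho$ is through \emph{tests}. It writes down a polynomial
\[
f(\rho,x)=\sum_{\mu\in\mon}\mu(\rho)\,p_\mu(x),\qquad p_\mu\in\Z[x],\quad \deg p_\mu\le\Delta,\quad\|f\|\le N,
\]
and receives the sign of $f(\rho,x)$ in $\{-1,0,1\}$.
\end{definition}

We assume $N\ge\max\{2,R,\Delta\}$. The set $\param$ is given by at most $N$ sign conditions on tests that do not involve $x$. Examples are $\R^d$, the cube and the simplex. Some bound on the coefficients is needed, since with coefficients of size $2^n$ a binary search reads $n$ bits of $\rho$ without using $x$.

\begin{definition}
A distribution over instances is \emph{$\sigma$-smooth} if it is a mixture of distributions in which $z$ is fixed and $x_1,\dots,x_m$ are independent, each with a unimodal density on $[0,1)$ bounded by $1/\sigma$.
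\end{definition}

This covers uniform and truncated Gaussian perturbations of an arbitrary distribution. For a power of two $\kappa$, let $\ring=\Z[X]/(X^\kappa+1)$. The following is the decisional Ring-LWE assumption~\cite{LPR} with a short secret, subexponential modulus and subexponential security. We need it only against classical circuits.

\begin{assumption}\label{ass:rlwe}
There is a nondecreasing function $\kappa=\kappa(\lambda)\le\lambda^{O(1)}$, with values in $\{8,16,32,\dots\}$, such that the following holds for all large integers $\lambda$. For some modulus $q$ with $2^\lambda\le q\le2^{O(\lambda)}$, and some distribution $\chi$ on elements of $\ring$ with coefficients in $[-\kappa^2,\kappa^2]$, no circuit of size $2^\lambda$ distinguishes $(a,as+e\bmod q)$ from $(a,h)$ with advantage more than $2^{-\lambda}$. Here $a,h$ are uniform in $\ring/q\ring$ and $s,e\sim\chi$, all independent.
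\end{assumption}

The \emph{sharp form} adds that $\kappa(\lambda)=O(\lambda^2/\log\lambda)$. Lattice reduction with block size $k$ takes time $2^{\Theta(k)}$ and succeeds when $\log q$ is of order $(\kappa/k)\log k$. The sharp form says that this tradeoff is optimal.

\section{Efficient algorithms avoid near-ties}\label{sec:ties}

Fix $\rho$. A test $f$ becomes a real polynomial $P=f(\rho,\cdot)$ in $x$. We call the test a \emph{$\gamma$-near-tie} at $x$ if $P$ is not the zero polynomial and $|P(x)|\le\gamma\|P\|$. The norm is taken after substituting $\rho$, so it may be arbitrarily small.

\begin{theorem}\label{thm:ties}
Suppose Assumption~\ref{ass:rlwe} holds. There is a constant $C$ such that the following is true with
\[
\lambda=\lceil CR^2\Delta^6\log N\rceil,\qquad\gamma=2^{-\lambda\kappa(\lambda)/8}.
\]
For every $N$-bounded family, every $z$ and every $\rho\in\R^d$, if $x$ is uniform in $[0,1)^m$, then the run on $(z,x)$ contains a $(\gamma/2)$-near-tie with probability at most $1/N$.
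\end{theorem}

The program may compute a test from the digits of $x$. So even without parameters, the theorem says that no efficient algorithm finds a small low-degree integer polynomial that nearly vanishes at a random point. The theorem follows from Lemmas~\ref{lem:pseudo}, \ref{lem:scales} and~\ref{lem:anti}.

\subsection{Pseudorandom numbers with few scales}

Let $\zeta=e^{\pi i/\kappa}$. Evaluation at $\zeta$ identifies $\ring$ with $\Z[\zeta]$. We represent elements of $\R[X]/(X^\kappa+1)$ by polynomials of degree less than $\kappa$, and $\|\cdot\|$ remains submultiplicative. For such an element $V$, let $\{V\}$ be the result of reducing each coefficient modulo $1$ into $[0,1)$. For an integer $\beta$, let $\grid=2^{-\beta}\Z\cap[0,1)$.

\begin{lemma}\label{lem:pseudo}
Suppose Assumption~\ref{ass:rlwe} holds. Let $\lambda$ be large, $\beta\ge\kappa\lambda$ and $M\ge1$. There is a distribution $\mathcal L$ on $\grid^M$ with two properties.
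\begin{enumerate}[label=(\alph*)]
\item For every $x$ in its support there are $\theta\in\mathbb C$ and $s_i,k_i\in\ring$, with $\|s_i\|,\|k_i\|\le4\kappa^4$, such that
\[
\bigl|x_i-\re\bigl(s_i(\zeta)\theta+k_i(\zeta)\bigr)\bigr|\le2^{1-\kappa\lambda/4}\qquad\text{for all }i\in[M].
\]
\item No circuit of size at most $2^\lambda-(M\beta)^{O(1)}$ distinguishes $\mathcal L$ from the uniform distribution on $\grid^M$ with advantage more than $2M2^{-\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a multiplier that is tiny at $\zeta$. There are $2^{\kappa\lambda}$ elements of $\ring$ with coefficients in $\{0,\dots,2^\lambda-1\}$. Their values at $\zeta$ lie in a square of side $2\kappa2^\lambda$. Cut this square into $(2^{\kappa\lambda/2}-1)^2$ equal squares. Two of the values share a square, and subtracting gives a nonzero $u\in\ring$ with
\[
\|u\|\le\kappa2^\lambda,\qquad|u(\zeta)|\le8\kappa2^{\lambda-\kappa\lambda/2}\le2^{-\kappa\lambda/4}.
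\]
The last step uses $\kappa\ge8$. We hardwire $u$ into our circuits.

Next we convert an element $h\in\ring/q\ring$, with coefficients in $\{0,\dots,q-1\}$, into a point of $\grid$. Draw $U$ with independent uniform coefficients in $[0,1)$, and set
\[
V=\bigl\{u\,(h+U)/q\bigr\}.
\]
Output $\re V(\zeta)\bmod1$, truncated to $\beta$ digits.

Suppose $h$ is uniform. Then $(h+U)/q$ is uniform on the torus $\R^\kappa/\Z^\kappa$. Multiplication by $u$ is a nonsingular integer matrix, so $V$ is also uniform. The number $\re V(\zeta)$ is the constant coefficient of $V$ plus an independent term. Hence the output is uniform on $\grid$.

The circuit performs this conversion using $O(\beta)$ digits of $U$ and of the numbers $\re\zeta^j$. With enough digits, the error in evaluating $\re V(\zeta)$ is below $2^{-\beta}$. Moreover, for uniform $h$ the output differs from the exact one with probability at most $2^{-\lambda}$. Indeed, a difference requires $2^\beta\re V(\zeta)$ or a coefficient of $V$ to be very close to an integer, and each of these is uniform modulo $1$.

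Define $\mathcal L$ by drawing one uniform $a$ and applying the circuit to $h_i=as_i+e_i$ for $i\in[M]$, with independent $s_i,e_i\sim\chi$. Replace the $h_i$ by uniform elements one at a time. By Assumption~\ref{ass:rlwe}, each replacement changes the acceptance probability by at most $2^{-\lambda}$. Here all other randomness is fixed by averaging. The finite precision costs another $M2^{-\lambda}$, which proves (b).

For (a), let $A=\{ua/q\}$ and $\theta=A(\zeta)$. For each $i$ there is $k_i'\in\ring$ such that
\[
V_i=s_iA+k_i'+u\,(e_i+U_i)/q.
\]
Since $\|s_i\|,\|e_i\|\le\kappa^3$ and $\|V_i\|,\|A\|,\|U_i\|\le\kappa$, we get $\|k_i'\|\le\kappa+3\kappa^4$. At $\zeta$, the last term has absolute value at most $2^{-\kappa\lambda/4}\cdot2\kappa^3/q\le2^{-\kappa\lambda/4}$. Reducing modulo $1$ subtracts an integer of size at most $\kappa+1$, which we absorb into $k_i'$ to obtain $k_i$. Evaluation and truncation add an error of at most $2^{1-\beta}$. This proves (a).
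\end{proof}

The next lemma holds for arbitrary numbers $\omega_j$. This is what lets us treat every $\rho$.

\begin{lemma}\label{lem:scales}
Let $\omega_1,\dots,\omega_r\in\mathbb C$, $H\ge1$ and $G=3(rH)^{r\kappa}$. Let $\xi_0,\dots,\xi_r$ be nonzero numbers, each of the form $\sum_jg_j(\zeta)\omega_j$ with $g_j\in\ring$ and $\|g_j\|\le H$. Then $|\xi_{i+1}|<G|\xi_i|$ for some $i$.
\end{lemma}

\begin{proof}
The $r+1$ coefficient vectors in $\ring^r$ are linearly dependent over $\mathbb Q(\zeta)$. Cramer's rule gives a nontrivial relation whose coefficients $c_i\in\ring$ are zero or, up to sign, minors of order at most $r$. Thus $\sum_ic_i(\zeta)\xi_i=0$ and $\|c_i\|\le B:=(rH)^r$.

If $c_i\ne0$, the product of the $\kappa$ conjugates of $c_i(\zeta)$ is a nonzero integer, and each conjugate has absolute value at most $B$. So $|c_i(\zeta)|\ge B^{1-\kappa}$. Let $i$ be the largest index with $c_i\neq0$. If all consecutive ratios were at least $G$, then
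\[
B^{1-\kappa}|\xi_i|\le B\sum_{j<i}|\xi_j|\le\frac{2B}{G}|\xi_i|.
\]
This contradicts $G=3B^\kappa$.
\end{proof}

\subsection{From one near-tie to many scales}

We need a standard anti-concentration estimate, which we prove in Appendix~\ref{app}.

\begin{lemma}\label{lem:anti}
Let $Q$ be a real polynomial of degree at most $\Delta$ in $m$ variables, and let $W=(8\Delta m)^{2\Delta}$. If $U$ is uniform in $[0,1)^m$, then $|Q(U)|\ge\|Q\|/W$ with probability at least $3/4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ties}]
Suppose that the conclusion fails for some family, $z$ and $\rho$. We will contradict Lemma~\ref{lem:pseudo}(b).

\smallskip
\emph{Choice of constants.} Set
\[
r=R\binom{\Delta+2}{2},\quad H=N(16\kappa^4)^\Delta,\quad\beta=N+\kappa\lambda,\quad t=12N(r+1).
\]
Take $G$ and $W$ from Lemmas~\ref{lem:scales} and~\ref{lem:anti}. Let $\Gamma$ be the least power of two that is at least $\max\{36WG^2,2mN\}$. We claim that for large $C$,
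\begin{equation}\label{eq:gamma}
1/\gamma\ge\Delta\,2^{\Delta+2}\,W\,\Gamma^{2r\Delta}.
\end{equation}
To see this, write $L=\log(N\lambda)=O(\log N+\log C)$. Then $r\le3R\Delta^2$, $\log H=O(\Delta L)$ and $\log\Gamma=O(r\kappa\Delta L)$. So the right side has logarithm $O(R^2\Delta^6\kappa L)$, which is at most $\kappa\lambda/8$ for large $C$. In particular $8\Delta\gamma\le1$. Also $2^{-\beta}\le\gamma^2$.

\smallskip
\emph{Passing to the grid.} Let $y\in\grid^m$ be the truncation of $x$. The program reads at most $N$ digits of each coordinate, and these agree for $x$ and $y$. By~\eqref{eq:lip}, $|P(x)-P(y)|\le(\gamma/4)\|P\|$ for every test. Hence the two runs agree until the first $(\gamma/2)$-near-tie at $x$, and that test is a $\gamma$-near-tie at $y$. So for uniform $y\in\grid^m$, the run contains a $\gamma$-near-tie with probability more than $1/N$.

\begin{algorithm}[t]
\caption{A distinguisher built from a family that reaches near-ties}\label{alg:dist}
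\begin{algorithmic}[1]
\Require $M=tm$ numbers in $\grid$, arranged in $t$ blocks of length $m$.
\State Start with an empty list.
\For{each block $x$}
\State Draw $j$ uniformly from $[2r]$, and then $w$ uniformly from $\grid^m\cap[0,\Gamma^{-j})^m$.
\State Run the program with parameter $\rho$ on $(z,y)$, where $y=x+w\bmod1$.
\State If the run has no $\gamma$-near-tie, skip the block. Otherwise let $P$ be the first one.
\State Let $\nu=|P(x)|$. Append $\nu$ if $\nu\ge\gamma\|P\|$ and $\nu/\nu'\notin(\frac1{3G},3G)$ for every listed $\nu'$.
\EndFor
\Ensure Accept if the list has at least $r+1$ entries.
\end{algorithmic}
\end{algorithm}

\smallskip
\emph{Algorithm~\ref{alg:dist} is a small circuit.} The only difficulty is the real vector $v=(\mu(\rho))_{\mu\in\mon}$. Every decision of the algorithm can be made by evaluating signs of $\langle v,c\rangle$, for integer vectors $c$ with $\|c\|_1<Y=2^{(N\lambda)^{O(1)}}$. This is because all points lie on the grid, and absolute values become linear once the signs are known.

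Frank and Tardos~\cite{FT} show that for every rational $v$ there is an integer vector $v'$, with $\|v'\|_\infty\le2^{4R^3}Y^{R(R+2)}$, that gives the same sign for every such $c$. This extends to real $v$, since every face of a rational hyperplane arrangement contains a rational point. We hardwire $v'$ and the first $N$ symbols of $z$. The resulting randomized circuit behaves exactly like Algorithm~\ref{alg:dist} and has size $(N\lambda)^{O(1)}$. For large $C$, this is within the size bound of Lemma~\ref{lem:pseudo}(b), and $2M2^{-\lambda}<1/2$.

\smallskip
\emph{Inputs from $\mathcal L$ are never accepted.} Let $\tilde x_i=\re(s_i(\zeta)\theta+k_i(\zeta))$ be as in Lemma~\ref{lem:pseudo}(a), so that $|x_i-\tilde x_i|\le2\gamma^2$. Complex conjugation preserves $\Z[\zeta]$ and the norm $\|\cdot\|$. So $2\tilde x_i$ is a polynomial of degree at most one in $\theta,\bar\theta$, with coefficients in $\ring$ of total norm at most $16\kappa^4$. It follows that for every test $P$ and every block, $2^\Delta P(\tilde x)$ is a combination of the $r$ numbers
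\[
\mu(\rho)\,\theta^{e}\,\bar\theta^{e'}\qquad(\mu\in\mon,\ e+e'\le\Delta)
\]
with coefficients in $\ring$ of norm at most $H$. These $r$ numbers are the same for all blocks.

If $\nu=|P(x)|$ is listed, then~\eqref{eq:lip} gives $|P(x)-P(\tilde x)|\le4\Delta\gamma^2\|P\|\le\nu/2$. Hence $|P(\tilde x)|\in[\nu/2,3\nu/2]$. A list of $r+1$ entries would therefore give $r+1$ nonzero combinations whose consecutive ratios, after sorting, are at least $G$. Lemma~\ref{lem:scales} rules this out.

\smallskip
\emph{Uniform inputs are accepted with probability at least $1/2$.} Fix the outcome of the earlier blocks, and suppose that the list has at most $r$ entries. Since $x$ is uniform, $y$ is uniform and independent of $(j,w)$. With probability at least $1/N-m/\Gamma\ge1/(2N)$, the run on $y$ has a $\gamma$-near-tie and all coordinates of $y$ are at least $1/\Gamma$. Fix such a $y$. This also fixes $P$, and $x=y-w$ with no wraparound.

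Expand $P(x')=\sum_\alpha P_\alpha(x'-y)^\alpha$. Then $\|P\|\le2^\Delta\sum_\alpha|P_\alpha|$ and $|P_0|=|P(y)|\le\gamma\|P\|$. Hence $\sum_{\alpha\ne0}|P_\alpha|\ge2^{-\Delta-1}\|P\|$. Define
\[
S_j=\sum_{\alpha\neq0}|P_\alpha|\,\Gamma^{-j|\alpha|}\qquad(j\in[2r]).
\]
By this definition and~\eqref{eq:gamma},
\begin{equation}\label{eq:S}
S_j\ge\Gamma S_{j+1},\qquad S_j\ge\Gamma^{-2r\Delta}2^{-\Delta-1}\|P\|\ge2W\gamma\|P\|.
\end{equation}

Now fix $j$, and let $Q(U)=P(y-\Gamma^{-j}U)$. Its norm is $|P_0|+S_j\in[S_j,2S_j]$. The point $\Gamma^jw$ is distributed as a uniform $U\in[0,1)^m$ truncated to a grid of spacing $2^{-\beta}\Gamma^j\le\gamma^2\Gamma^{2r}$. By~\eqref{eq:lip} and~\eqref{eq:gamma}, this truncation changes $Q$ by at most $\|Q\|/(2W)$. So by Lemma~\ref{lem:anti}, with probability at least $3/4$ over $w$,
\begin{equation}\label{eq:nu}
\frac{S_j}{2W}\le\nu\le2S_j.
\end{equation}
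In that case $\nu\ge\gamma\|P\|$ by~\eqref{eq:S}.

Given~\eqref{eq:nu}, a listed value $\nu'$ can block $\nu$ only if $S_j\in(\nu'/(6G),6WG\nu')$. The endpoints of this interval have ratio at most $\Gamma$, so it contains at most one of $S_1,\dots,S_{2r}$. Therefore at least $r$ of the $2r$ choices of $j$ are blocked by no listed value. The list grows with probability at least $\frac1{2N}\cdot\frac12\cdot\frac34\ge\frac1{6N}$.

The expected number of blocks needed to reach $r+1$ entries is thus at most $6N(r+1)=t/2$. By Markov's inequality, the algorithm accepts with probability at least $1/2$. Its advantage is then at least $1/2$, which contradicts Lemma~\ref{lem:pseudo}(b).
\end{proof}

\section{Learning from a fixed list of candidates}\label{sec:learning}

We now turn Theorem~\ref{thm:ties} into a learning algorithm. Call $\rho$ and $\rho'$ \emph{$\Lambda$-equivalent} if every integer combination of the monomials in $\mon$ with norm at most $\Lambda$ has the same sign at both.

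\begin{lemma}\label{lem:same}
Let $c\ge0$ be an integer and $\Lambda\ge2^{c+2}N$. Suppose the run of an $N$-bounded family with parameter $\rho$ on $(z,x)$ has no $2^{-c}$-near-tie. Then every $\rho'$ that is $\Lambda$-equivalent to $\rho$ produces the same run.
\end{lemma}

\begin{proof}
It suffices to show that each test $f$ on the run has the same sign at $(\rho',x)$ as at $(\rho,x)$. Write $f=\sum_\alpha g_\alpha(\rho)x^\alpha$ and put $T=2^{c+1}$. For the fixed $x$ and $\rho$, define two integer polynomials in the parameter:
\[
F=\sum_\alpha\lfloor Tx^\alpha\rfloor\,g_\alpha,\qquad E=\sum_\alpha\operatorname{sgn}(g_\alpha(\rho))\,g_\alpha.
\]
Each $g_\alpha$ has the same sign at $\rho$ and $\rho'$. So for both $\varrho\in\{\rho,\rho'\}$,
\[
E(\varrho)=\|f(\varrho,\cdot)\|,\qquad|Tf(\varrho,x)-F(\varrho)|\le E(\varrho).
\]
If $E(\rho)=0$, then all $g_\alpha$ vanish at both parameters and both signs are zero. Otherwise we may assume by symmetry that $f(\rho,x)>2^{-c}E(\rho)$. Then $(F-E)(\rho)>0$. Since $\|F-E\|\le(T+1)N\le\Lambda$, also $(F-E)(\rho')>0$. Hence $f(\rho',x)>0$.
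\end{proof}

\begin{lemma}\label{lem:bracket}
Suppose Assumption~\ref{ass:rlwe} holds. There are $\lambda=O(R^2\Delta^7\log N)$ and an integer $b=O(\lambda\kappa(\lambda))$, with $b\ge\log N$, for which the following holds. For every $N$-bounded family and every class $\Pi$ of $2^b$-equivalence, there is a set $B_\Pi$ of instances such that:
\begin{enumerate}[label=(\alph*)]
\item on each instance outside $B_\Pi$, all parameters in $\Pi$ produce the same run;
\item $\dist(B_\Pi)\le1/N$ for every $\sigma$-smooth $\dist$ with $\sigma\ge1/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a power of two in $[2N^3,4N^3)$. Write $x=(k+y)/K$, with $k\in\{0,\dots,K-1\}^m$ and $y\in[0,1)^m$. We view the program as one with combinatorial input $(k,z)$ and numerical input $y$. The digits of $x$ are those of $k$ followed by those of $y$. A test $f$ becomes $K^\Delta f(\rho,(k+y)/K)$, an integer polynomial of norm at most $K^\Delta N$. The new family is therefore $N'$-bounded for some $N'=N^{O(\Delta)}$, which we take to be at least $2N$.

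Apply Theorem~\ref{thm:ties} with $N'$ in place of $N$, and let $\lambda$ and $\gamma$ be the resulting values. Write $\gamma/2=2^{-c}$ and set $b=c+2+\lceil\log N'\rceil$. Pick any $\rho\in\Pi$. Let $B_\Pi$ consist of the instances on which the new family, with parameter $\rho$, meets a $2^{-c}$-near-tie. Then (a) is Lemma~\ref{lem:same}.

For (b), let $\dist'$ be obtained from $\dist$ by resampling $y$ uniformly while keeping $(k,z)$. Theorem~\ref{thm:ties} gives $\dist'(B_\Pi)\le1/(2N)$. A unimodal density bounded by $1/\sigma$ has total variation at most $2/\sigma$ as a function. Averaging it over intervals of length $1/K$ therefore changes it by at most $2/(\sigma K)$ in $L^1$. Summing over coordinates, the statistical distance between $\dist$ and $\dist'$ is at most $m/(\sigma K)\le1/(2N)$.
\end{proof}

The classes are the sign patterns of $s\le(2^{b+1}+1)^R$ polynomials of degree at most $\Delta$ in $d$ variables. There are $(O(s\Delta))^d=2^{O(dRb)}$ such patterns, and a real algebraic point realizing each can be computed in total time $(s\Delta)^{O(d)}b^{O(1)}$~\cite[Chapters 7 and 13]{BPR}. Note that $\param$ is a union of classes.

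\begin{algorithm}[t]
\caption{An algorithm for configuring any $N$-bounded family}\label{alg:learn}
\begin{algorithmic}[1]
\Require A sample of instances, and $b$ from Lemma~\ref{lem:bracket}.
\State Compute a set $\cand$ with one point $\rho_\Pi$ from each class $\Pi\subseteq\param$ of $2^b$-equivalence.
\State Run the program with every parameter in $\cand$ on every instance in the sample.
\Ensure The parameter in $\cand$ with the least average cost.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:general}
Suppose Assumption~\ref{ass:rlwe} holds, $\sigma\ge1/N$ and $\epsilon\ge8/N$. Let $b=(R\Delta\log N)^{O(1)}$ be as in Lemma~\ref{lem:bracket}. For every $N$-bounded family, cost function and $\sigma$-smooth distribution, Algorithm~\ref{alg:learn} $(\epsilon,\delta)$-learns the family from
\[
O\left(\frac{dRb+\log(1/\delta)}{\epsilon^2}\right)
\]
samples. It uses $2^{O(dRb)}$ preprocessing time and $2^{O(dRb)}$ runs per sample. Moreover, with probability $1-\delta$, the empirical and expected costs differ by at most $\epsilon$ simultaneously for all $\rho\in\param$.
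\end{theorem}

\begin{proof}
Apply Hoeffding's inequality to the $2|\cand|$ functions $\cost(\rho_\Pi,\cdot)$ and $\mathbf 1_{B_\Pi}$. With probability $1-\delta$, all their empirical means are within $\epsilon/8$ of their expectations. For $\rho\in\Pi$, Lemma~\ref{lem:bracket}(a) gives
\begin{equation}\label{eq:bracket}
|\cost(\rho,I)-\cost(\rho_\Pi,I)|\le\mathbf 1_{B_\Pi}(I).
\end{equation}
So the expected costs of $\rho$ and $\rho_\Pi$ differ by at most $\epsilon/8$, and their empirical costs by at most $\epsilon/4$. This gives uniform convergence. It also shows that the expected cost of the output exceeds that of $\rho$ by at most $3\epsilon/8$.
\end{proof}

Theorem~\ref{thm:main} is the case $d,\Delta=O(1)$ and $N=n^{O(1)}$. There $\lambda=O(\log n)$, so the sharp form of the assumption gives $b=O(\log^3n/\log\log n)$.

The same list serves for online learning. In each of $T$ rounds, an adversary chooses a $\sigma$-smooth distribution based on the past. The learner chooses a parameter and then sees an instance drawn from that distribution.

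\begin{cor}
Suppose Assumption~\ref{ass:rlwe} holds and $N\ge\max\{T,1/\sigma\}$. Exponential weights on $\cand$ has expected regret $O(\sqrt{TdRb})$ against the best $\rho\in\param$ in hindsight.
\end{cor}

\begin{proof}
The regret against $\cand$ is $O(\sqrt{T\log|\cand|})$. By~\eqref{eq:bracket}, the additional regret is at most $\max_\Pi Z_\Pi$, where $Z_\Pi$ counts the instances that fall in $B_\Pi$. Given the past, each instance falls in $B_\Pi$ with probability at most $1/T$. So $\E\,2^{Z_\Pi}\le(1+1/T)^T\le3$, and hence $\E\max_\Pi Z_\Pi\le\log(3|\cand|)$. This is of lower order unless $\log|\cand|>T$, in which case the claim is trivial.
\end{proof}

\subsection{Examples}

To apply Theorem~\ref{thm:main}, one only has to inspect the comparisons that involve $\rho$.

\medskip
\noindent\textbf{Linkage clustering.} Let $x$ hold the pairwise distances, and merge clusters according to any convex combination of single, complete and average linkage. This includes the linear family of~\cite{BNVW}. After multiplying by the cluster sizes, each comparison is a test with $\Delta=1$ and norm $O(n^4)$. Tuning a mixture of a constant number of distance functions as well gives $\Delta=2$. Any fixed pruning procedure can be absorbed into the cost.

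\medskip
\noindent\textbf{Local search for quadratic programs.} Let $x$ hold the rescaled coefficients of a max-cut instance or an integer quadratic program. Start from an SDP rounding computed from the digits of $x$, and run polynomially many local search steps. In threshold accepting or guided local search, a move is scored by its gain plus tuned multiples of integer counters. These are tests with $\Delta=1$, however the counters depend on the history.

\medskip
\noindent\textbf{Branch-and-bound.} Consider weighted vertex cover with a polynomial node limit, and branch according to a tuned mixture of strong-branching scores, as in~\cite{BDSV}. The linear programs can be solved from the digits of the weights, and they have half-integral optimal solutions. So the usual linear and product scores are, after scaling, polynomials of degree at most two in the weights with small integer coefficients. The cost may be the normalized tree size.

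\medskip
These stages can also be composed and tuned jointly. If the application's distribution is not smooth, the algorithm can perturb its own input by $n^{-O(1)}$, with the original input kept in $z$ for evaluating the cost. The guarantee then holds for every distribution, against the best configuration of the perturbed algorithm.

\section{Lower bounds}\label{sec:lower}

Our lower bounds use a family that exploits its random input to read many bits of its parameter.

\begin{theorem}\label{thm:lower}
For every large $n$ there is an $n^{O(1)}$-bounded family with $d=\Delta=1$ and $\param=[0,1]$ that never reads digits of $x$ and has the following properties, for some $\ell=\Theta(\log^3n/\log\log n)$. They hold even when $x$ is uniform and independent of $z$.
\begin{enumerate}[label=(\alph*)]
\item For some cost function, $(\epsilon,1/100)$-learning requires $\Omega(\ell/\epsilon^2)$ samples whenever $1/n\le\epsilon\le1/300$.
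\item For some efficiently computable cost function, $(1/4,1/4)$-learning in time $2^{o(\ell)}$ would refute the randomized exponential time hypothesis.
\end{enumerate}
If $\mathrm P=\mathrm{NP}$, there is such a family satisfying (a) with $\ell=\Theta(n\log n)$.
\end{theorem}

This theorem follows from the next lemma. Identify $\pi\in\{0,1\}^\ell$ with an integer less than $2^\ell$, and let $\rho_\pi=(\pi+1/2)2^{-\ell}$.

\begin{lemma}\label{lem:read}
Let $8\le k\le n$ with $n$ large, and let $\ell=\lfloor(k\log n)/4\rfloor$. Suppose the closest vector problem in rank $k+1$ can be approximated within a factor $n$ in deterministic time polynomial in $n$ and the input length. Then there is an $n^{O(1)}$-bounded family with linear tests, and a set of \emph{good} $x\in[0,1)^k$ of measure at least $1-2^{-\ell}$, such that for good $x$ and every $\rho\in[0,1]$ the program computes $\hat\rho$ with $|\hat\rho-\rho|\le2^{-\ell-2}$.
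\end{lemma}

\begin{proof}
Let $\eta_0=2^{-\ell-2}$. Call $x$ good if for every real $\tau$ there are $c\in[n]^k$ and $c_0\in\Z$ with $|\langle c,x\rangle+c_0-\tau|\le\eta_0$. As $c$ ranges over the $n^{k-1}$ vectors with $c_1=1$, the values $\langle c,x\rangle\bmod1$ are uniform and pairwise independent. By Chebyshev's inequality, they miss a fixed arc of length $\eta_0$ with probability at most $1/(\eta_0n^{k-1})$. A union bound over $1/\eta_0$ arcs shows that $x$ is bad with probability at most $\eta_0^{-2}n^{1-k}\le2^{-\ell}$.

The program keeps estimates $(\hat\rho,\hat x)$ and a radius $\eta$ such that $\|(\rho,x)-(\hat\rho,\hat x)\|_\infty\le\eta$. Initially all estimates and $\eta$ equal $1/2$. While $\eta>\eta_0$, it shrinks $\eta$ by a factor $3/4$ as follows.

Put $D=3kn^2$ and $T=4kD$. Let $w$ be one of the unknowns $\rho,x_1,\dots,x_k$, with estimate $\hat w$, and let $\tau=T\hat w$. Consider the lattice
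\[
\bigl\{\bigl(c,\ (\langle c,\hat x\rangle+c_0)/\eta\bigr):c\in\Z^k,\ c_0\in\Z\bigr\}.
\]
If $x$ is good, this lattice has a point within distance $\sqrt k\,n+kn+1\le3kn$ of $(0,\tau/\eta)$. So the approximation algorithm finds $(c,c_0)$ at distance at most $D$. If it does not, the program stops with an arbitrary answer. We then have $\|c\|_1\le kD$ and
\[
|\langle c,x\rangle+c_0-T\hat w|\le D\eta+kD\eta\le T\eta/2.
\]
The program tests $Tw-\langle c,x\rangle-c_0$. If the sign is nonnegative then $w\ge\hat w-\eta/2$, and the new estimate is $\hat w+\eta/4$. Otherwise $w\le\hat w+\eta/2$, and the new estimate is $\hat w-\eta/4$. In both cases the new error is at most $3\eta/4$. The program does this for all $k+1$ unknowns and then updates them together.

Each estimate moves by at most $1/2$ in total, so it stays in $[0,1]$. Hence $|c_0|=O(T)$ and every test has norm $n^{O(1)}$. There are $O(\ell)$ rounds, and all numbers have $O(\ell)$ bits.
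\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Block reduction with block size $k_0$ approximates the shortest vector problem in rank at most $k+2$ within a factor $k_0^{O(k/k_0)}$, in deterministic time $2^{O(k_0)}$ times a polynomial~\cite{Schnorr,GN,ALNS,MV}. A factor-$g$ algorithm for shortest vectors gives a factor-$g^2\sqrt{k+1}$ algorithm for closest vectors in rank $k+1$~\cite{DH}. Take $k_0=\lceil\log n\rceil$, and let $k$ be a small constant times $\log^2n/\log\log n$. Then Lemma~\ref{lem:read} applies with $\ell=\Theta(\log^3n/\log\log n)$. If $\mathrm P=\mathrm{NP}$, closest vectors can be found exactly, and it applies with $k=n$.

Let the program output the string $\pi$ for which $\rho_\pi$ is nearest to $\hat\rho$. It never reads $z$. With parameter $\rho_\pi$, it outputs $\pi$ on every good $x$.

For (a), let $z=(j,a)$ with $j\in[\ell]$ and $a\in\{0,1\}$. The cost is $1$ if $\pi_j\ne a$, and $0$ otherwise. For any distribution of $z$, the best parameter is within $2^{-\ell}$ of the best predictor of $a$ from $j$. Every parameter defines a randomized predictor, with randomness $x$. Replacing each prediction by its more likely value at most doubles the excess error over the best predictor. So a learner for the family gives an agnostic learner for all Boolean functions on $\ell$ points, with accuracy $2(\epsilon+2^{-\ell})\le4\epsilon<1/64$. This requires $\Omega(\ell/\epsilon^2)$ samples~\cite[Theorem 5.2]{AB}.

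For (b), let $z$ be a fixed 3-CNF formula on $\ell$ variables. The cost is $0$ if $\pi$ satisfies the formula, and $1$ otherwise. The digits of the samples can be generated on demand. If the formula is satisfiable, the optimal expected cost is at most $2^{-\ell}$. With probability $3/4$ the learner then returns $\rho$ with expected cost below $1/2$, so some good $x$ yields a satisfying $\pi$. This string has $|\rho_\pi-\rho|\le2^{-\ell}$, so it is one of $O(1)$ strings that we can list and check. Since $n^{O(1)}=2^{o(\ell)}$, this solves 3-SAT in randomized time $2^{o(\ell)}$.
\end{proof}

\section{Discussion and open questions}

On smoothed inputs, the number of bits of a parameter that an efficient algorithm can use is governed by the power of lattice reduction. This determines both the samples and the time needed to tune the hardest families in our model. The upper bounds are conditional, and Theorem~\ref{thm:lower} shows that they must remain so until $\mathrm P\ne\mathrm{NP}$ is proved. They are also asymptotic, and we have not optimized the dependence on $R$ and $\Delta$.

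Several questions remain. Our proof uses the ring structure to keep the number of scales small, and we do not know whether plain LWE suffices for nonlinear tests. The model excludes tests of polynomially large degree and tests with transcendental functions of the input. These arise in general linear programming, in long runs of gradient descent, and in power-mean linkage. Is there a comparable principle for some of them? Finally, our lower bound uses coefficients of polynomial size. When the tests are restricted to coefficients in $\{-1,0,1\}$, it is open whether the exponent $3$ is needed. This is close to the open gap between~\cite{KK} and~\cite{VV}.

\appendix
\section{Proofs from Section~\ref{sec:ties}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:anti}]
Assume $Q\ne0$, and let $S$ be the maximum of $|Q|$ on $[0,1]^m$. Markov's inequality for polynomials states that $\max_{[0,1]}|p'|\le2\Delta^2\max_{[0,1]}|p|$ for univariate $p$ of degree at most $\Delta$. Applying it once for each derivative shows that every coefficient of $Q$ is at most $(2\Delta^2)^\Delta S$ in absolute value. There are at most $(2m)^\Delta$ coefficients, so $\|Q\|\le(4\Delta^2m)^\Delta S$.

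The Brudnyi--Ganzburg inequality~\cite{BG} states that
\[
S\le(4m/|E|)^\Delta\sup_E|Q|
\]
for every measurable $E\subseteq[0,1]^m$ of positive measure $|E|$. Taking $E=\{U:|Q(U)|<(16m)^{-\Delta}S\}$ gives $|E|\le1/4$. Outside $E$ we have $|Q(U)|\ge\|Q\|/(64\Delta^2m^2)^\Delta=\|Q\|/W$.
\end{proof}

\end{document}
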